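\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catt}{\ensuremath{\mathsf{CaTT}}}
\newcommand{\icatt}{\ensuremath{\mathsf{ICaTT}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wcat}{\omega\mathrm{Cat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\coind}{\mathsf{coind}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\linv}{\mathsf{linv}}
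\newcommand{\rinv}{\mathsf{rinv}}
\newcommand{\lunit}{\mathsf{lunit}}
\newcommand{\runit}{\mathsf{runit}}
\newcommand{\lwit}{\mathsf{lwit}}
\newcommand{\rwit}{\mathsf{rwit}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\isem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\EOR}{E^{1}_{\mathrm{OR}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator*{\colim}{colim}

\title{Cofree models of \icatt{} and the walking equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The type theory \icatt{} of Benjamin, Champin and Markakis adds a type of
  invertibility structures to the theory \catt{} of weak $\omega$-categories.
  We give a short proof of their theorem that one context of \icatt{} presents
  the walking equivalence, and of the conservativity of \icatt{} over \catt.
  Both follow by the Yoneda lemma once the underlying $\omega$-category functor
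  is shown to have a right adjoint. It suffices to construct this adjoint on
  coskeletal $\omega$-categories, where corecursion becomes a finite induction
  on dimension. No rewriting is involved, and normal forms are obtained as a
  corollary.
\end{abstract}

\section{Introduction}

The type theory \catt{} of Finster and Mimram~\cite{FM} is a language for weak
$\omega$-categories. Its models are the $\omega$-categories of Batanin and
Leinster~\cite{BFM}, and its contexts present those that are free on finitely
many cells. Invertibility escapes this finite language. To exhibit a cell as
invertible, one gives a left inverse, a right inverse and two cancellation
cells, then does the same for the cancellation cells, and so on forever.
Accordingly the \emph{walking equivalence} $\EOR$, which goes back to Ozornova
and Rovelli~\cite{OR} and which Fujii, Hoshino and Maehara~\cite{FHM} use to
detect equifibrations, has infinitely many generators.

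Benjamin, Champin and Markakis~\cite{BCM} lift this restriction with the theory
\icatt, which has a type $\Inv(u)$ of invertibility structures on a cell $u$.
Their main theorem~\cite[Theorem~6.5]{BCM} identifies $\EOR$ with the
$\omega$-category of terms over the context
\[
  E^1=(x:\star,\ y:\star,\ u:x\to y,\ e:\Inv(u)).
\]
They also prove that \icatt{} is conservative over \catt. In both statements the
difficulty lies in the constructors of $\Inv$, which include a corecursor. One
must show that they create no new cells, and that their computation rules
identify none of the old ones. The proof in~\cite{BCM}, the only one we know, is
syntactic. It normalises terms using the termination and local confluence of a
restricted rewriting system, classifies and counts the neutral terms of $E^1$,
and then compares the two $\omega$-categories by nested inductions on
dimensions, contexts and terms.

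In later work~\cite{BCM2}, the same authors introduce computads with invertible
generators. They show there that the walking equivalence classifies
invertibility data, and that invertible generators can be traded for ordinary
ones. These results concern computads rather than the rules of \icatt. Their
counterparts here are Lemma~\ref{lem:OR} and Corollary~\ref{cor:nf}, which we
prove directly.

\subsection*{Contributions}

We replace the syntactic argument by a universal property. The functor $U$
sending a model of \icatt{} to its underlying $\omega$-category has a right
adjoint $R$, and the model $RX$ interprets $\Inv(u)$ as the set of all
invertibility structures on $u$ in $X$. Writing $\isem{E^1}$ for the model of
terms over $E^1$, the main theorem becomes the chain of natural bijections
\[
  \Hom(U\isem{E^1},X)\;\cong\;\Hom(\isem{E^1},RX)\;\cong\;RX(E^1)
  \;\cong\;\Hom(\EOR,X).
\]
Conservativity is the same chain for a context of \catt.

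To construct $RX$ we may assume that $X$ is coskeletal, since every
$\omega$-category is a limit of such. The sets $\Inv(u)$ are then singletons
above some dimension, and below it the computation rules define the constructors
one dimension at a time. This induction, Proposition~\ref{prop:main}, is the
core of the proof. From~\cite{BCM} we take only definitions. We do not revisit
the semantics in marked $\omega$-categories given there.

The method comes from coalgebra. Operations on infinite trees are specified by
their roots and subtrees, as in Silva and Rutten~\cite{SR}. Guarded equations
are solved on finite approximations before passing to the limit, as in the
step-indexed semantics of Birkedal et al.~\cite{BMSS}. That dimension makes the
constructors of \icatt{} productive is already observed
in~\cite[Section~4]{BCM}. What we add is the use of coskeleta as the
approximations, and the adjunction that results.

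\subsection*{Plan of the paper}

Section~\ref{sec:cats} recalls $\omega$-categories, their coskeleta and
invertibility structures, and Section~\ref{sec:icatt} recalls the rules of
\icatt. Section~\ref{sec:cofree} constructs the right adjoint.
Section~\ref{sec:applications} deduces conservativity and the theorem on the
walking equivalence, and ends with normal forms.

\section{Weak \texorpdfstring{$\omega$}{omega}-categories}
\label{sec:cats}

Our type theories are generalised algebraic theories, given by sort symbols,
operation symbols and equations. We use the standard description of their
models; see~\cite{Cartmell} and~\cite[Section~2.1]{Frey}. A model $M$ of $\T$
assigns a family of sets to each sort symbol and a function to each operation
symbol, so that the equations hold. It then interprets every context $\Delta$ as
a set $M(\Delta)$ and every term over $\Delta$ as a function on that set, and
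judgementally equal expressions have equal interpretations. A morphism of models
is a sortwise function that commutes with the operation symbols, and hence with
all terms.

The resulting category $\Mod(\T)$ is equivalent to the one used in~\cite{BCM},
of set-valued functors on the syntactic category $\Syn(\T)$ that preserve the
terminal object and pullbacks of display maps. It is complete and cocomplete,
with limits and filtered colimits computed sortwise. The terms over $\Delta$, up
to judgemental equality, form a model $\sem\Delta$, and evaluation at the
variables gives the Yoneda bijection
\begin{equation}\label{eq:yoneda}
  \Hom(\sem\Delta,M)\cong M(\Delta).
\end{equation}

The theory \catt{} has a sort $\star$ of $0$-cells, and a sort $a\to b$ of
$(n+1)$-cells depending on two parallel $n$-cells $a,b$. It has an operation
symbol $\coh_{\Gamma,A}$, of arity $\Gamma$ and type $A$, for each pasting
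context $\Gamma$ and full type $A$ over $\Gamma$. It has no equations. We set
$\wcat=\Mod(\catt)$. The only consequence of fullness that we need is that the
arity of a coherence of dimension $n$ has dimension at most $n$. Thus a term of
dimension $n$ involves only variables and coherences of dimension at most $n$.

Among the coherences are the identities $\id a$ and the binary composites $u*v$,
written in diagrammatic order. The \emph{suspension} $\Sigma$ is the operation
on syntax that adjoins two $0$-dimensional variables and raises all other
dimensions by one. It commutes with substitution and preserves $\id$ and $*$.

\begin{definition}
  An $\omega$-category is \emph{$k$-coskeletal} if there is exactly one cell
  $a\to b$ for every two parallel cells $a,b$ of dimension at least $k$.
\end{definition}

\begin{lemma}\label{lem:cosk}
  Every $\omega$-category $X$ is the limit of a tower
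  $\cdots\to X^1\to X^0$ in which $X^k$ is $k$-coskeletal.
\end{lemma}

\begin{proof}
  Let $X^k$ have the cells of $X$ in dimensions at most $k$, and one cell
  $a\to b$ for every parallel pair of dimension at least $k$. Coherences of
  dimension at most $k$ involve no higher cells, and we interpret them as in
  $X$. The others are interpreted by induction on their dimension. Each takes
  values in singletons, so it has exactly one interpretation. There are no
  equations to check.

  The identity on cells of dimension at most $k$ extends uniquely to maps of
  globular sets $X\to X^k$ and $X^{k+1}\to X^k$. These commute with coherences
  of dimension at most $k$ by construction, and with the others by uniqueness.
  On $n$-cells the tower agrees with $X$ from $k=n$ on, so its limit is $X$.
\end{proof}

We write out the coinductive notion of~\cite[Definition~3.7]{BCM} as a binary
tree. Let $s$ range over the finite words in the letters $l,r$, and let
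$\epsilon$ be the empty word.

\begin{definition}\label{def:inv}
  An \emph{invertibility structure} on a cell $u:a\to b$ of an $\omega$-category
  $X$ is a family of cells
  \[
    u_s:a_s\to b_s,\qquad v_s:b_s\to a_s,\qquad w_s:b_s\to a_s
  \]
  with $u_\epsilon=u$, whose boundaries are given by
  \[
    (a_\epsilon,b_\epsilon)=(a,b),\qquad
    (a_{sl},b_{sl})=(v_s*u_s,\ \id b_s),\qquad
    (a_{sr},b_{sr})=(u_s*w_s,\ \id a_s).
  \]
  We write $\Inv_X(u)$ for the set of these families. Morphisms of
  $\omega$-categories act on them cell by cell.
\end{definition}

A \emph{tuple of components} for $u:a\to b$ is a tuple $(v,w,p,q,e_l,e_r)$ with
\begin{equation}\label{eq:components}
  v,w:b\to a,\quad p:v*u\to\id b,\quad q:u*w\to\id a,\quad
  e_l:\Inv(p),\quad e_r:\Inv(q).
\end{equation}
We use this name both for elements of $X$ and $\Inv_X$, and for terms of the
syntax below. The components of an invertibility structure are $v_\epsilon$,
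$w_\epsilon$, $u_l$, $u_r$ and the two subtrees $(u_{ls},v_{ls},w_{ls})_s$ and
$(u_{rs},v_{rs},w_{rs})_s$.

\begin{lemma}\label{lem:inv}
  Let $u$ be a cell of positive dimension in an $\omega$-category $X$.
  \begin{enumerate}
    \item Every tuple of components for $u$ comes from exactly one element of
      $\Inv_X(u)$.
    \item If $X$ is $k$-coskeletal and $\dim u>k$, then $\Inv_X(u)$ is a
      singleton.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), sort the nonempty words by their first letter. For (2), choose the
  cells by induction on the length of $s$. Each has a prescribed parallel source
  and target of dimension at least $k$, so there is exactly one choice.
\end{proof}

\section{The type theory \texorpdfstring{\icatt}{ICaTT}}
\label{sec:icatt}

We recall the rules of \icatt~\cite[Section~4 and Appendix~C]{BCM} as a list of
symbols and equations, omitting arguments that can be read off from the types of
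the others. The first layer, which we call $\T_0$, has no equations. It adds to
\catt{} a sort $\Inv(u)$ depending on a cell $u$ of positive dimension, and six
\emph{destructors}
\[
  \linv,\quad \rinv,\quad \lunit,\quad \runit,\quad \lwit,\quad \rwit,
\]
which together send $e:\Inv(u)$ to a tuple of
components~\eqref{eq:components} for $u$. The letter $\partial$ will range over
the destructors. For $n\ge1$, the context $E^n$ declares an $n$-cell $u$ with
its iterated boundaries, followed by $e:\Inv(u)$. Thus $\Sigma E^n=E^{n+1}$. Let
$\chi^-,\chi^+:E^n\to E^{n+1}$ be the substitutions sending the last variable of
$E^{n+1}$ to $\lwit(e)$ and $\rwit(e)$ respectively.

The remaining symbols are the \emph{constructors}. A constructor $c$ has an
arity $\Delta_c$ and a type $\Inv(t_c)$, and we call $\dim t_c$ its
\emph{level}. It comes with a tuple of components
$\beta_c=(\beta_{c,\partial})_\partial$ for $t_c$ over $\Delta_c$, and with six
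\emph{computation rules}
\begin{equation}\label{eq:beta}
  \partial(c)\equiv\beta_{c,\partial}.
\end{equation}
There are three kinds of constructor.
\begin{itemize}
  \item There is a constructor $\coind$ of each level. Its arity declares a cell
    $t_c$ and a tuple of components for it, and $\beta_c$ is that tuple of
    variables. The \emph{$\eta$-rule} equates each $e:\Inv(u)$ with $\coind$
    applied to $u$ and the six terms $\partial(e)$.

  \item There is a constructor $\can_{\Gamma,A}$ for each coherence
    $t_c=\coh_{\Gamma,A}$ of \catt, say of dimension $n$. Its arity is $\Gamma$
    extended by $e_x:\Inv(x)$ for each $n$-dimensional variable $x$. The tuple
    $\beta_c$ is given by the formulas of Benjamin and Markakis~\cite{BM}, of
    which only the shape matters here. The two inverses and the two cancellation
    cells are built by coherences from the variables of $\Gamma$ and the terms
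    $\linv(e_x)$, $\rinv(e_x)$, $\lunit(e_x)$, $\runit(e_x)$. The last two
    components follow the structure of the cancellation cells. They apply $\can$
    at each coherence of dimension $n+1$, and use $\lwit(e_x)$ and $\rwit(e_x)$
    at the leaves $\lunit(e_x)$ and $\runit(e_x)$.

  \item There is a constructor $\rec_\tau$, of arity $E^n$ and type $\Inv(t)$,
    for each valid tuple $\tau=(t,t_l,t_r,t_{lu},t_{ru},t_{ilu},t_{iru})$. Here
    $t$ is a cell of positive dimension over $E^n$, and the other six entries
    form a tuple of components for $t$. The first four of these lie over $E^n$,
    while $t_{ilu}$ and $t_{iru}$ may also use the two variables
    \[
      h^-:\Inv(\Sigma t)[\chi^-],\qquad h^+:\Inv(\Sigma t)[\chi^+].
    \]
    The tuple $\beta_c$ consists of these six entries with $h^\pm$ replaced by
    $\rec_{\Sigma\tau}[\chi^\pm]$. The \emph{congruence rule} gives
    $\rec_\tau\equiv\rec_{\tau'}$ when $\tau\equiv\tau'$ entry by entry.
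\end{itemize}
Suspension acts on the new symbols by raising their dimension, with
$\Sigma\can_{\Gamma,A}=\can_{\Sigma\Gamma,\Sigma A}$ and
$\Sigma\rec_\tau=\rec_{\Sigma\tau}$. It takes each rule to a rule of the same
kind. This is built into the definition of \icatt, since the rules for $\rec$
presuppose it. Remark~\ref{rem:conventions} shows that two other ways of reading
the raw syntax of~\cite{BCM} give the same theory.

The tuples $\tau$ may themselves contain $\rec$, so we sort the rules by depth
of nesting.

\begin{definition}
  The theory $\T_1$ extends $\T_0$ by all the constructors $\coind$ and $\can$,
  their computation rules and the $\eta$-rule. For $m\ge1$, the theory
  $\T_{m+1}$ extends $\T_m$ by the $\rec_\tau$ with $\tau$ valid in $\T_m$,
  their computation rules, and the equations $\rec_\tau\equiv\rec_{\tau'}$ for
  which $\tau\equiv\tau'$ in $\T_m$.
\end{definition}

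\begin{lemma}\label{lem:stages}
  Each $\T_m$ is closed under suspension, and \icatt{} is their union. If $c$ is
  a constructor of $\T_{m+1}$ that is not in $\T_m$, then $\Delta_c$ and $t_c$
  are valid in $\T_m$. Moreover, $\beta_c$ is valid in $\T_m$ extended by the
  constructor symbols of $\T_{m+1}$ of level greater than that of $c$.
\end{lemma}

\begin{proof}
  Suspension takes rules of $\T_0$ and $\T_1$ to rules of the same theory, and
  hence derivations to derivations. Suppose that $\T_m$ is closed under
  suspension, with $m\geq1$. If $\tau$ is valid in $\T_m$ then so is
  $\Sigma\tau$, and likewise for equalities of tuples. So the rules of
  $\T_{m+1}$ mention only its own symbols, and it too is closed under
  suspension. A rule of \icatt{} whose premises hold in $\T_m$ has its
  conclusion in $\T_{m+1}$, so every derivation lies in some $\T_m$.

  The last two claims are read off from the list above. For $\coind$, the tuple
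  $\beta_c$ consists of variables. For $\can$, it uses $\T_0$ and constructors
  $\can$ of the next level. For $\rec_\tau$, it uses $\tau$, which is valid in
  $\T_m$, and the symbol $\rec_{\Sigma\tau}$, which is of the next level.
\end{proof}

\section{Cofree models of \texorpdfstring{\icatt}{ICaTT}}
\label{sec:cofree}

A model $M$ of $\T_0$, or of \icatt, has an underlying $\omega$-category $UM$.
Conversely, an $\omega$-category $X$ gives a model $RX$ of $\T_0$ with $URX=X$.
In it, $\Inv(u)$ is the set $\Inv_X(u)$ and the destructors return the six
components.

An element $e:\Inv(u)$ of a model $M$ unfolds into an invertibility structure
$\tree(e)\in\Inv_{UM}(u)$. To define it, put $e_\epsilon=e$,
$e_{sl}=\lwit(e_s)$ and $e_{sr}=\rwit(e_s)$, and take
\[
  v_s=\linv(e_s),\qquad w_s=\rinv(e_s),\qquad
  u_{sl}=\lunit(e_s),\qquad u_{sr}=\runit(e_s).
\]

\begin{lemma}\label{lem:extend}
  Let $M$ be a model of $\T_0$. Every morphism $\varphi:UM\to X$ extends
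  uniquely to a morphism $\hat\varphi:M\to RX$ of models of $\T_0$, namely by
  $\hat\varphi(e)=\varphi(\tree(e))$.
\end{lemma}

\begin{proof}
  We have $(\lwit e)_s=e_{ls}$ and $(\rwit e)_s=e_{rs}$, so the formula commutes
  with the destructors. Any extension $\psi$ commutes with the destructors, so
  $\tree(\psi(e))=\varphi(\tree(e))$. In $RX$ the map $\tree$ is the identity,
  and therefore $\psi=\hat\varphi$.
\end{proof}

It remains to interpret the constructors in $RX$ so that every $\hat\varphi$
commutes with them.

\begin{proposition}\label{prop:main}
  Let $X$ be $k$-coskeletal. Then $RX$ extends to a model of \icatt{} such that,
  for every model $M$ of \icatt{} and every $\varphi:UM\to X$, the map
  $\hat\varphi:M\to RX$ is a morphism of models of \icatt.
\end{proposition}

\begin{proof}
  Say that a symbol interpreted in $RX$ is \emph{preserved} if $\hat\varphi$
  commutes with it for all such $M$ and $\varphi$. By induction on $m$, we make
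  $RX$ a model of $\T_m$ in which every symbol is preserved. The case $m=0$ is
  Lemma~\ref{lem:extend}. Assume the claim for $m$, and consider the
  constructors $c$ of $\T_{m+1}$ that are not in $\T_m$. By
  Lemma~\ref{lem:stages}, $\Delta_c$ and $t_c$ are already interpreted, and we
  must choose $c(\rho)\in\Inv_X(t_c(\rho))$ for each $\rho\in RX(\Delta_c)$.

  If the level of $c$ exceeds $k$, this set is a singleton by
  Lemma~\ref{lem:inv}(2). So all these constructors have a unique
  interpretation, and they are preserved. They satisfy~\eqref{eq:beta}, because
  the structure with components $\beta_c(\rho)$ lies in the same singleton as
  $c(\rho)$.

  We treat the levels $k,k-1,\dots,1$ in that order. When we reach $c$,
  Lemma~\ref{lem:stages} says that $\beta_c$ uses only symbols that are already
  interpreted and preserved. By Lemma~\ref{lem:inv}(1), we may define $c(\rho)$
  as the invertibility structure with components $\beta_c(\rho)$.
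  Then~\eqref{eq:beta} holds in $RX$. It also holds in $M$, so for every
  $\sigma\in M(\Delta_c)$ and every destructor $\partial$ we have
  \[
    \partial\bigl(\hat\varphi(c(\sigma))\bigr)
    =\hat\varphi\bigl(\partial(c(\sigma))\bigr)
    =\hat\varphi\bigl(\beta_{c,\partial}(\sigma)\bigr)
    =\beta_{c,\partial}(\hat\varphi\sigma)
    =\partial\bigl(c(\hat\varphi\sigma)\bigr).
  \]
  Thus $\hat\varphi(c(\sigma))$ and $c(\hat\varphi\sigma)$ have the same
  components. They are therefore equal, and $c$ is preserved.

  Two kinds of equation remain. The $\eta$-rule holds by
  Lemma~\ref{lem:inv}(1), as its two sides have the same components. For the
  congruence rule, let $\tau\equiv\tau'$ in $\T_m$, so that $\tau$ and $\tau'$
  have the same interpretation. We show that $\rec_\tau=\rec_{\tau'}$ in $RX$ by
  descending induction on the level. Above $k$, both take values in the same
  singletons. Otherwise, $\Sigma\tau\equiv\Sigma\tau'$ in $\T_m$ gives
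  $\rec_{\Sigma\tau}=\rec_{\Sigma\tau'}$ by the inductive hypothesis. Then
  $\rec_\tau$ and $\rec_{\tau'}$ have the same components by~\eqref{eq:beta},
  so they are equal.

  This proves the claim for $m+1$. Each stage extends the previous one, and
  \icatt{} is the union of the $\T_m$.
\end{proof}

\begin{theorem}\label{thm:adjoint}
  For every $\omega$-category $X$, the model $RX$ extends to a model of \icatt{}
  such that $\varphi\mapsto\hat\varphi$ is a bijection
  \[
    \wcat(UM,X)\cong\Mod(\icatt)(M,RX)
  \]
  for all models $M$ of \icatt. Hence $U:\Mod(\icatt)\to\wcat$ has a right
  adjoint $R$ with $UR=\id$.
\end{theorem}

\begin{proof}
  Write $X=\lim_k X^k$ as in Lemma~\ref{lem:cosk}. An invertibility structure in
  $X$ is a compatible family of invertibility structures in the $X^k$, so
  $RX=\lim_k RX^k$ as a model of $\T_0$. By Proposition~\ref{prop:main}, each
  $RX^k$ is a model of \icatt. The same proposition with $M=RX^{k+1}$ shows that
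  the transition maps are morphisms of such models. So the limit $RX$ is a model
  of \icatt.

  For $\varphi:UM\to X$, the composite of $\hat\varphi$ with the projection to
  $RX^k$ is the extension of $UM\to X\to X^k$, so it is a morphism of models of
  \icatt. Therefore $\hat\varphi$ is one too. By Lemma~\ref{lem:extend}, it is
  the only one that extends $\varphi$.
\end{proof}

\section{Applications to \texorpdfstring{$\omega$}{omega}-categories}
\label{sec:applications}

We now reserve $\sem\Gamma$ for term models of \catt, and write $\isem\Delta$
for those of \icatt. Combining Theorem~\ref{thm:adjoint}
with~\eqref{eq:yoneda} gives, for every context $\Delta$ of \icatt, a bijection
\begin{equation}\label{eq:key}
  \wcat(U\isem\Delta,X)\cong RX(\Delta)
\end{equation}
that is natural in $X$. It records the cell $\varphi(z)$ for each cell variable
$z$, and the structure $\varphi(\tree(e))$ for each variable $e$ of type $\Inv$.
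We first recover~\cite[Corollary~6.2 and Proposition~6.3]{BCM}.

\begin{corollary}\label{cor:conservative}
  For every context $\Gamma$ of \catt, the canonical morphism
  $\sem\Gamma\to U\isem\Gamma$ is invertible. Consequently, \icatt{} is
  conservative over \catt, and $\Syn(\catt)\to\Syn(\icatt)$ is fully faithful.
\end{corollary}

\begin{proof}
  Precomposition with this morphism is the bijection
  \[
    \wcat(U\isem\Gamma,X)\cong RX(\Gamma)=X(\Gamma)\cong\wcat(\sem\Gamma,X),
  \]
  so it is invertible by the Yoneda lemma. Evaluated at a type $A$ of \catt{}
  over $\Gamma$, this says that every term of \icatt{} of type $A$ is
  judgementally equal to exactly one term of \catt{} of type $A$. Evaluated at a
  context $\Gamma'$ of \catt, it says the same of substitutions
  $\Gamma\to\Gamma'$.
\end{proof}

The walking equivalence is defined in~\cite[Section~6]{BCM} through a sequence
of contexts of \catt. It starts with
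\[
  E^{1,0}=(x:\star,\ y:\star),\qquad
  E^{1,1}=(x:\star,\ y:\star,\ u:x\to y,\ v:y\to x,\ w:y\to x)
\]
and the weakening $i^1:E^{1,1}\to E^{1,0}$. In $\Sigma E^{1,0}$ the variables
$x,y$ are parallel $1$-cells. The substitutions
$f^1,g^1:E^{1,1}\to\Sigma E^{1,0}$ send this pair to $(v*u,\id y)$ and to
$(u*w,\id x)$ respectively. Then $E^{1,n+1}$, with its three projections, is the
limit in $\Syn(\catt)$ of the solid part of the diagram
\[
  \begin{tikzcd}[column sep=large]
    \Sigma E^{1,n}\ar[d,"\Sigma i^n"']
    & E^{1,n+1}\ar[l,dashed,"f^{n+1}"']\ar[r,dashed,"g^{n+1}"]
      \ar[d,dashed,"i^{n+1}"]
    & \Sigma E^{1,n}\ar[d,"\Sigma i^n"]\\
    \Sigma E^{1,n-1}
    & E^{1,n}\ar[l,"f^n"]\ar[r,"g^n"']
    & \Sigma E^{1,n-1}.
  \end{tikzcd}
\]
Finally, $\EOR=\colim_n\sem{E^{1,n}}$, taken along the maps $\sem{i^n}$.

\begin{lemma}\label{lem:OR}
  Morphisms $\EOR\to X$ are in natural bijection with pairs of a $1$-cell $u$ of
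  $X$ and an element of $\Inv_X(u)$, that is, with elements of $RX(E^1)$.
\end{lemma}

\begin{proof}
  We claim that $E^{1,n}$ declares $x,y$ and variables $u_s,v_s,w_s$ for the
  words $s$ of length less than $n$. They are typed as in
  Definition~\ref{def:inv} with $(a,b)=(x,y)$, and $i^n$ is the weakening. We
  also claim that $f^n$ extends $f^1$ by sending the variables indexed by $s$ to
  those indexed by $ls$, and that $g^n$ extends $g^1$ in the same way with $rs$.

  This holds for $n=1$. If it holds for $n$, then $\Sigma i^n$ forgets the
  variables indexed by words $s$ of length $n-1$. Pulling back a weakening
  amounts to declaring the forgotten variables again, with substituted types. So
  $E^{1,n+1}$ extends $E^{1,n}$ by two copies of these variables, which we index
  by $ls$ and $rs$. Now $f^n$ sends $(x,y)$ to $(a_l,b_l)$, and both suspension
  and substitution preserve $*$ and $\id$. By induction on $s$, it therefore
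  sends $(\Sigma a_s,\Sigma b_s)$ to $(a_{ls},b_{ls})$. The same argument
  applies to $g^n$, so the new variables have the claimed types.

  By~\eqref{eq:yoneda}, $\wcat(\EOR,X)\cong\lim_n X(E^{1,n})$. By the claim, an
  element of this limit is a family as in Definition~\ref{def:inv} whose root
  $u_\epsilon$ is a $1$-cell.
\end{proof}

Let $\gamma:\EOR\to U\isem{E^1}$ be the morphism that corresponds to the
invertibility structure $\tree(e)$ on the variable $u$ of $E^1$. This is the
comparison morphism of~\cite[Theorem~6.5]{BCM}.

\begin{theorem}\label{thm:walking}
  The morphism $\gamma:\EOR\to U\isem{E^1}$ is an isomorphism of
  $\omega$-categories.
\end{theorem}

\begin{proof}
  For every $\omega$-category $X$, equation~\eqref{eq:key} and
  Lemma~\ref{lem:OR} give bijections
  \[
    \wcat(U\isem{E^1},X)\cong RX(E^1)\cong\wcat(\EOR,X).
  \]
  The first sends $\varphi$ to $(\varphi(u),\varphi(\tree(e)))$, so their
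  composite sends $\varphi$ to $\varphi\circ\gamma$. By the Yoneda lemma,
  $\gamma$ is invertible.
\end{proof}

The same argument describes $U\isem\Delta$ for any $\Delta$, and so yields the
normal forms with which the proof in~\cite{BCM} begins. Call a term over
$\Delta$ \emph{neutral} if it is a cell variable, or one of $\linv(e_s)$,
$\rinv(e_s)$, $\lunit(e_s)$, $\runit(e_s)$ for a variable $e$ of type $\Inv$. A
\emph{long context} $\Theta$ of \catt{} is a well-ordered, possibly infinite,
list of variables, each typed over the earlier ones. Let $\sem\Theta$ be the
filtered colimit of the term models of its finite subcontexts. Its cells are the
terms of \catt{} over $\Theta$, and a morphism $\sem\Theta\to X$ is a well-typed
assignment of cells to the variables.

\begin{corollary}\label{cor:nf}
  For every context $\Delta$ of \icatt, there are a long context $\Theta$ of
  \catt{} and an isomorphism $\sem\Theta\to U\isem\Delta$ taking the variables
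  of $\Theta$ bijectively to the neutral terms. In other words, every term of
  cell type over $\Delta$ is judgementally equal to a unique term of \catt{} in
  the neutral terms.
\end{corollary}

\begin{proof}
  We use induction on $\Delta$, the empty context being covered by
  Corollary~\ref{cor:conservative}. Suppose that $\Theta$ has been found for
  $\Delta$, and let $\Delta'=(\Delta,z:B)$. Through the isomorphism, the cells
  on which $B$ depends are terms over $\Theta$. By~\eqref{eq:key}, a morphism
  $U\isem{\Delta'}\to X$ is a morphism $\varphi:\sem\Theta\to X$ with one more
  datum. If $B$ is a type of cells, this datum is a cell of type $\varphi(B)$,
  and we extend $\Theta$ by one variable of type $B$. If $B=\Inv(t)$, it is an
  element of $\Inv_X(\varphi(t))$, and we extend $\Theta$ by variables for the
  cells of Definition~\ref{def:inv} other than $u_\epsilon=t$. In both cases the
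  extended long context represents the same functor as $U\isem{\Delta'}$. The
  resulting isomorphism sends the new variables to $z$, or to the corresponding
  cells of $\tree(z)$.
\end{proof}

\begin{remark}\label{rem:conventions}
  We have indexed $\coh$ and $\can$ by the full types of \catt, and applied
  congruence to $\can$ argument by argument. The raw syntax of~\cite{BCM}, which
  writes $\can(t,\{e_x\})$ for a coherence term $t$, can be read more liberally
  in two ways. Neither changes the syntactic category. First, one may allow as
  an index any type judgementally equal to a full type of \catt. By
  Corollary~\ref{cor:conservative} that full type is unique, so this only gives
  new names to existing symbols. Second, one may apply congruence to the term
  $t$ as a whole. By Corollary~\ref{cor:nf}, judgementally equal coherence terms
  have the same index and judgementally equal arguments, so this rule is already
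  admissible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCM}
T.~Benjamin, C.~Champin and I.~Markakis.
A type theory for invertibility in weak $\omega$-categories.
arXiv:2602.16602, 2026.

\bibitem{BCM2}
T.~Benjamin, C.~Champin and I.~Markakis.
Computads with invertible generators for weak $\omega$-categories.
arXiv:2606.30254, 2026.

\bibitem{BFM}
T.~Benjamin, E.~Finster and S.~Mimram.
Globular weak $\omega$-categories as models of a type theory.
\emph{Higher Structures} 8(2):1--69, 2024.

\bibitem{BM}
T.~Benjamin and I.~Markakis.
Invertible cells in $\omega$-categories.
arXiv:2406.12127, 2024.

\bibitem{BMSS}
L.~Birkedal, R.~E. M{\o}gelberg, J.~Schwinghammer and K.~St{\o}vring.
First steps in synthetic guarded domain theory: step-indexing in the topos of
trees.
\emph{Logical Methods in Computer Science} 8(4:1), 2012.

\bibitem{Cartmell}
J.~Cartmell.
Generalised algebraic theories and contextual categories.
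\emph{Annals of Pure and Applied Logic} 32:209--243, 1986.

\bibitem{FM}
E.~Finster and S.~Mimram.
A type-theoretical definition of weak $\omega$-categories.
In \emph{Proceedings of LICS}, 2017.

\bibitem{Frey}
J.~Frey.
Duality for clans: an extension of Gabriel--Ulmer duality.
arXiv:2308.11967.

\bibitem{FHM}
S.~Fujii, K.~Hoshino and Y.~Maehara.
$\omega$-equifibrations between strict and weak $\omega$-categories.
arXiv:2511.09849, 2025.

\bibitem{OR}
V.~Ozornova and M.~Rovelli.
What is an equivalence in a higher category?
\emph{Bulletin of the London Mathematical Society} 56, 2024.

\bibitem{SR}
A.~Silva and J.~Rutten.
A coinductive calculus of binary trees.
\emph{Information and Computation} 208(5):578--593, 2010.

\end{thebibliography}

\end{document}
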